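\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\MZp}{M_{Z^\prime}}
\newcommand{\DD}{D^0-{\overline D}^0}
\begin{document}

\begin{center}
{\LARGE\bf The charm of 331 beyond the TeV scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine analytically how large the tree-level gauge contributions to flavour changing charm processes can be in 331 models, given the constraints from $B_{d,s}$ and $K$ mixing. A previous scan, presented for $\MZp=1$ TeV, found a $\DD$ mixing amplitude an order of magnitude below the data. We derive a closed upper bound on the $ucZ'$ coupling, common to all values of the parameter $\beta$, and show that it is attained within $10\%$ for masses up to about 30 TeV. The allowed mixing amplitude is smallest near 2 TeV and then \emph{grows} with $\MZp$. With new contributions of at most $10\%$ to $B_{d,s}$ mixing, it reaches the measured size at $\MZp\simeq30$ TeV, and its CP-violating part reaches the present limit at every mass from 1 to about 800 TeV. The sign of $x_D$ gives a further restriction. A $Z'$ heavier than 5 TeV supplies less than $8\%$ of the measured $x_D$ unless it lowers $\Delta M_K$. It can supply all of it only for $\MZp$ between about 40 and 370 TeV, and we exhibit a solution, which lowers $\Delta M_K$ by $21\%$. For $\MZp\ge5$ TeV the 331 amplitude alone gives ${\cal B}(D^0\to\mu^+\mu^-)\le3.3\times10^{-15}$, and we obtain a corresponding bound on $\Delta A_{CP}$.
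\end{abstract}

\section{Introduction}

Charm oscillations are now measured with a precision that the Standard Model (SM) calculation cannot match. The latest LHCb combination gives for the size and phase of the dispersive mixing amplitude \cite{LHCb26}
\be
x_{12}=\big(4.2^{+0.4}_{-0.5}\big)\times10^{-3},\qquad
\phi_2^M=\big(4^{+11}_{-10}\big)\ {\rm mrad}.\label{data}
\ee
Long-distance dynamics prevents a reliable SM prediction for $x_{12}$, while the SM phase is estimated at about 2 mrad \cite{KS,Betti}. One would therefore like to know, for a given model of new physics (NP), how much of $x_{12}$ it can produce and whether it can give a visible phase.

In 331 models \cite{PP,Frampton} these questions have definite answers, because the $Z'$ couplings to up-type quarks are fixed by those to down-type quarks \cite{CDL}. Buras, Colangelo, De Fazio and Loparco \cite{BCDL} scanned the parameters allowed by $B_{d,s}$ and $K$ mixing and presented charm observables for $\MZp=1$ TeV. They obtained a mixing amplitude $x_D^{331}=(0.2-2.5)\times10^{-4}$ and ${\cal B}(D^0\to\mu^+\mu^-)$ up to about $10^{-14}$, and concluded that the down-type constraints leave little room in charm mixing. However, dilepton searches give lower limits on $\MZp$ of up to about 4 TeV, depending on the open decay channels \cite{Alves}. The later update \cite{BD23} concerns $B$ and $K$ observables only.

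Several other works bear on a heavier $Z'$. Mass limits from the four neutral meson systems have been obtained for particular choices of the quark rotation matrices \cite{Carcamo,Escalona}. Buras and De Fazio observed that $\varepsilon_K$ and $\varepsilon'/\varepsilon$ remain sensitive to $\MZp=30$ TeV, since the mixing angles allowed by $B$ physics increase with the mass \cite{BD15}. The same mechanism is at work below. Blum, Grossman, Nir and Perez related $D$ and $K$ mixing for generic left-handed NP with two generations \cite{Blum}, and Buras and Stangl studied the interplay of $B_s$, $D$ and $K$ mixing for a generic $Z'$ \cite{BS}. To our knowledge, the range of charm effects in 331 models has not been determined as a function of the mass for arbitrary rotation matrices.

Here we bound this range from above by inequalities, and from below by explicit choices of the parameters. We recover the magnitudes of \cite{BCDL} at 1 TeV, but find that the smallness of the mixing amplitude does not persist at larger masses. We also keep track of the sign of $x_D$, which ties any 331 explanation of the measurement to a decrease of $\Delta M_K$ and to a finite mass window.

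Section \ref{model} sets up the couplings. The bounds and correlations are derived in Section \ref{charm} and evaluated in Section \ref{numerics}, after which we conclude. The $Z-Z'$ mixing is treated in Appendix \ref{app}.

\section{331 model}\label{model}

The gauge group is $SU(3)_c\times SU(3)_L\times U(1)_X$, with $Q=T_3+\beta T_8+X$. Two quark generations are triplets and one is an antitriplet. We work in the same approximation as \cite{BCDL}: tree-level $Z'$ and $Z$ exchange with leading-order QCD running. Scalar exchange, mixing with exotic quarks, and electroweak and Yukawa running are not included.

Let $V_L$ and $U_L=V_LV_{CKM}^\dagger$ be the rotations of left-handed down- and up-type quarks. Denote their third rows by $n=(n_d,n_s,n_b)$ and $(n_u,n_c,n_t)$. The flavour changing $Z'$ couplings are left-handed and read \cite{BDGC,BCDL}
\be
\Delta_L^{ij}=\kappa\,n_i^*n_j\,,\qquad
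\kappa=\frac{g\,c_W}{\sqrt3\sqrt{1-(1+\beta^2)s_W^2}}\,.
\ee
This is a rank-one structure, of the kind studied for semileptonic operators in \cite{ROFV}. We define
\be
\Lambda=\frac{\MZp}{\kappa}\,,\qquad X_{ij}=\frac{n_i^*n_j}{\Lambda}\,.\label{X}
\ee
One has $\kappa=0.40$ for $\beta=\pm1/\sqrt3$ and $\kappa=0.49$ for $\beta=\pm2/\sqrt3$. Masses quoted below refer to these four variants. At the scale $\MZp$,
\begin{align}
H^{\Delta F=2}&=\tfrac12X_{ij}^2\,(\bar q_{iL}\gamma_\mu q_{jL})^2+{\rm h.c.},\label{H2}\\
H^{\Delta F=1}&=\frac{X_{ij}}{\Lambda}\,(\bar q_{iL}\gamma_\mu q_{jL})\sum_f w_f\,\bar f\gamma^\mu f+{\rm h.c.}\label{H1}
\end{align}
The sum runs over chiral fermions, and the charges $w_f$ include $Z-Z'$ mixing. In Appendix \ref{app} we show that for charged leptons
\be
w_{\ell_R}-w_{\ell_L}=-\sin^2\bar\beta\,,\label{axial}
\ee
where $\tan\bar\beta=v_\rho/v_\eta$ is the ratio of the two electroweak vacuum expectation values. Hence meson mixing and $D^0\to\mu^+\mu^-$ depend on $\beta$ and $\MZp$ only through $\Lambda$.

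The unit vector $n$ is arbitrary. We fix its overall phase by $n_b=\cos\theta$, with $0\le\theta\le\pi/2$, and do not assume small angles. In the standard CKM convention, with $V_u=|V_{ub}|$, $V_c=|V_{cb}|$ and $s_C$, $c_C$ the sine and cosine of the Cabibbo angle $\theta_C$,
\be
\begin{aligned}
n_u&=m_1+V_ue^{i\gamma}n_b\,, &\qquad m_1&=c_Cn_d+s_Cn_s\,,\\
n_c&=m_2+V_c\,n_b\,, & m_2&=-s_Cn_d+c_Cn_s\,.
\end{aligned}\label{up}
\ee
The terms omitted in (\ref{up}) change each CKM element by less than $10^{-3}$.

\section{Charm observables in 331 models}\label{charm}

\subsection{Mixing amplitudes and constraints}

We require the NP contribution to $B_q$ mixing to be, in modulus, at most a fraction $h_q$ of the SM one. The SM coefficient of the operator in (\ref{H2}) has modulus $G_F^2M_W^2S_0(x_t)|V_{tq}V_{tb}|^2/4\pi^2$ at the scale $m_t$, so that
\be
|X_{qb}|\le L_q\equiv G_FM_W|V_{tq}V_{tb}|\sqrt{\frac{h_q\,S_0(x_t)}{2\pi^2\eta}}\,,\qquad q=d,s.\label{Bcon}
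\ee
Here $\eta=[\alpha_s(\MZp)/\alpha_s(m_t)]^{2/7}$. It is convenient to write
\be
L_d=L\sin\psi\,,\qquad L_s=L\cos\psi\,,\qquad \chi=\psi+\theta_C\,.
\ee
We assume $\chi\le\pi/4$, which holds for all the inputs used below.

For kaons and $D$ mesons we introduce the dimensionless amplitudes
\begin{align}
z_K&=k_KX_{ds}^2\,, & k_K&=\frac{F_K^2m_K\hat B_K\,\eta_K\,\eta}{3\,\Delta M_K}\,,\\
z_D&=-k_DX_{uc}^2\,, & k_D&=\frac{F_D^2m_DB_1\,\eta_D\,\eta}{3\,\Gamma_D}\,,\label{zD}
\end{align}
where $\eta_{K,D}$ describe the running below $m_t$. The relative shift of $\Delta M_K$ is $\re z_K$, and $|\delta\varepsilon_K|=\kappa_\varepsilon|\im z_K|/2\sqrt2$. We impose
\be
|\re z_K|\le0.25\,,\qquad|\im z_K|\le1.8\times10^{-3}.\label{Kcon}
\ee
The second condition means $|\delta\varepsilon_K|\le6\times10^{-4}$. These windows are close to those of \cite{BCDL}.

The quantity $x_D^{331}$ of \cite{BCDL} is $|z_D|$. Since the total CP-violating phases are small,
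\be
x_D=x_D^{\rm SM}+\re z_D\,,\qquad |\delta(x_{12}\sin\phi_2^M)|=|\im z_D|\,.
\ee
The minus sign in (\ref{zD}) will matter. For real $X_{uc}$, the Hamiltonian (\ref{H2}) is the $|\Delta C|=2$ part of a positive multiple of $J_\mu J^\mu$, with $J_\mu=\bar u_L\gamma_\mu c_L+\bar c_L\gamma_\mu u_L$. This current creates the CP-odd neutral $D$ state from the vacuum. In vacuum insertion it raises the mass of that state relative to the CP-even one, and $B_1>0$ preserves the sign. The same argument gives the familiar positive contribution to $M_{K_L}-M_{K_S}$. In charm, however, the measured $x_D>0$ means that the CP-\emph{even} state is heavier \cite{BCDL}. A real coupling therefore increases $\Delta M_K$ but decreases $x_D$.

\subsection{Size of the $\DD$ mixing amplitude}\label{size}

Adding the squares of the two conditions (\ref{Bcon}) gives $\sin2\theta\le2\Lambda L$. For $2\Lambda L<1$ define $\theta_0<\pi/4$ by
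\be
\sin2\theta_0=2\Lambda L\,,\qquad s_0=\sin\theta_0\,,\qquad t_0=\tan\theta_0\,.
\ee
There are two branches, $\theta\le\theta_0$ and $\theta\ge\pi/2-\theta_0$. We treat the first here and the second in Section \ref{corr}.

On the first branch $n_b\ge\cos\theta_0$, and (\ref{Bcon}) yields $|n_d|\le s_0\sin\psi$ and $|n_s|\le s_0\cos\psi$. Consequently
\be
|m_1|\le s_0\sin\chi\,,\qquad|m_1|^2+|m_2|^2\le s_0^2\,.
\ee
Writing $|m_1|=s_0\sin\omega$ with $0\le\omega\le\chi$, we obtain from (\ref{up})
\be
|n_un_c|\le(V_u+s_0\sin\omega)(V_c+s_0\cos\omega)\,.
\ee
The derivative of the right-hand side is $s_0(V_c\cos\omega-V_u\sin\omega)+s_0^2\cos2\omega$, which is positive for $\omega\le\pi/4$. The maximum is thus at $\omega=\chi$:
\be
\boxed{\;|X_{uc}|\le U(\Lambda)\equiv\frac{(V_u+s_0\sin\chi)(V_c+s_0\cos\chi)}{\Lambda}\;}\label{U}
\ee

The kaon constraints have not been used, and they cannot improve (\ref{U}) by much. To see this, take
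\be
n=\big(e^{i\alpha}s_0\sin\psi,\ e^{i\alpha}s_0\cos\psi,\ \cos\theta_0\big).\label{fam1}
\ee
This vector saturates (\ref{Bcon}). It gives a real $X_{ds}=Lt_0\sin\psi\cos\psi$, so $\varepsilon_K$ is unchanged for every $\alpha$. Moreover
\be
n_u=e^{i\alpha}s_0\sin\chi+V_ue^{i\gamma}\cos\theta_0\,,\qquad
n_c=e^{i\alpha}s_0\cos\chi+V_c\cos\theta_0\,.\label{fam1up}
\ee
Choose $\alpha=\gamma/2$ and use $|x+ye^{i\varphi}|\ge(x+y)\cos(\varphi/2)$ for $x,y\ge0$, together with $1-\cos\theta_0=s_0\tan(\theta_0/2)$. This gives
\be
\frac{|X_{uc}|}{U(\Lambda)}\ge\cos^2\frac\gamma4\left[1-\tan\frac{\theta_0}2\left(\frac{V_u}{\sin\chi}+\frac{V_c}{\cos\chi}\right)\right].\label{sharp}
\ee

The mass dependence becomes explicit on substituting $1/\Lambda=L(t_0+1/t_0)$:
\be
\frac UL=V_uV_c\Big(t_0+\frac1{t_0}\Big)+(V_u\cos\chi+V_c\sin\chi)\sqrt{1+t_0^2}+t_0\sin\chi\cos\chi\,.\label{Ut}
\ee
For small angles $t_0\simeq\Lambda L$, and the three terms behave as $1/\Lambda$, a constant, and $\Lambda$. The last one grows because $B$ mixing limits $n_d/\Lambda$ and $n_s/\Lambda$, whereas $X_{uc}$ contains terms quadratic in $n_{d,s}$. The minimum of $U$ lies at
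\be
\Lambda_{\rm min}\simeq\frac1L\sqrt{\frac{V_uV_c}{\sin\chi\cos\chi}}\,.\label{Lmin}
\ee
Each term in (\ref{Ut}) is a log-convex function of $\ln t_0$, and so is $t_0+1/t_0$. Sums and products preserve log-convexity. Therefore, on any interval of $\Lambda$, both $U$ and $U/\Lambda$ are largest at an endpoint.

\subsection{CP violation in mixing}\label{cpv}

An imaginary $X_{ds}$ also leaves $\varepsilon_K$ unchanged, and it produces a large phase in $z_D$. Consider the path
\be
n(\theta)=(i\sin\theta\sin\psi,\ \sin\theta\cos\psi,\ \cos\theta).\label{fam2}
\ee
It satisfies (\ref{Bcon}) for $\theta\le\theta_0$ if $2\Lambda L<1$, and for all $\theta$ otherwise. With $t=\tan\theta$ we have $n_u=(A_1+iA_2)\cos\theta$ and $n_c=(A_3-iA_4)\cos\theta$, where
\be
\begin{aligned}
A_1&=V_u\cos\gamma+t\,s_C\cos\psi\,, &\qquad A_2&=V_u\sin\gamma+t\,c_C\sin\psi\,,\\
A_3&=V_c+t\,c_C\cos\psi\,, & A_4&=t\,s_C\sin\psi\,.
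\end{aligned}
\ee
It follows that
\be
X_{uc}=\frac{\cos^2\theta}{\Lambda}\big[(A_1A_3-A_2A_4)-i(A_2A_3+A_1A_4)\big].\label{Xpath}
\ee
Suppose that $\tan\psi\le\tan\gamma\tan\theta_C$, as is the case for our inputs. Then along the whole path
\be
\frac{\tan\psi}{\tan\theta_C}\le\frac{A_2}{A_1}\le\tan\gamma\,,\qquad
0\le\frac{A_4}{A_3}\le\tan\theta_C\tan\psi\,.\label{ratios}
\ee
In particular $A_2A_4\le\zeta A_1A_3$, with $\zeta=\tan\gamma\tan\theta_C\tan\psi<1$.

At $\theta=\theta_0$ the prefactor in (\ref{Xpath}) equals $L/t_0$, so that
\be
|\im z_D|\ge2k_DL^2(1-\zeta)\,\frac{A_1A_3}{t_0}\,\frac{A_2A_3}{t_0}\,.
\ee
We apply $(p+qt)(p'+q't)/t\ge(\sqrt{pq'}+\sqrt{p'q})^2$ to the last two factors and find a lower bound that does not contain $\Lambda$:
\begin{align}
|\im z_D|\ge{\cal F}\equiv{}&2k_DL^2(1-\zeta)\Big(\sqrt{V_uc_C\cos\gamma\cos\psi}+\sqrt{V_cs_C\cos\psi}\Big)^2\nonumber\\
&\times\Big(\sqrt{V_uc_C\sin\gamma\cos\psi}+\sqrt{V_cc_C\sin\psi}\Big)^2.\label{floor}
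\end{align}
At the two ends of the path,
\be
|\im z_D|_{\theta=0}=\frac{k_DV_u^2V_c^2\sin2\gamma}{\Lambda^2}\,,\qquad
|\im z_D|_{\theta=\pi/2}=\frac{k_D\sin2\theta_C\sin4\psi}{4\Lambda^2}\,.\label{ends}
\ee
Finally, $A_2A_3+A_1A_4\ge t^2\sin\psi\cos\psi$ implies $|X_{ds}|\le|X_{uc}|$. The kaon amplitude along the path thus obeys
\be
\im z_K=0\,,\qquad|z_K|\le\frac{k_K}{k_D}\,|z_D|\,.\label{Kpath}
\ee

\subsection{Correlations}\label{corr}

Multiplying out (\ref{up}) gives
\be
X_{uc}=X_{ds}-2s_C^2\,\re X_{ds}+s_Cc_C\,(X_{ss}-X_{dd})+T\,,\label{rule}
\ee
where
\be
\Lambda T=V_c\,n_bm_1^*+V_ue^{-i\gamma}\,n_bm_2+V_uV_ce^{-i\gamma}\,n_b^2\,.
\ee
For $T=0$ this is the two-generation relation of \cite{Blum}. In 331 models the third generation is not negligible, but its contribution is controlled. Indeed, (\ref{Bcon}) implies $n_b|m_1|\le\Lambda L\sin\chi$ and $n_b|m_2|\le\Lambda L$. For every $\Lambda$ and every allowed $n$ we therefore have
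\be
|T|\le\tau\equiv L\,(V_c\sin\chi+V_u)+\frac{V_uV_c}{\Lambda}\,.\label{tau}
\ee
The diagonal entries are also restricted, since (\ref{X}) gives
\be
X_{dd}X_{ss}=|X_{ds}|^2,\qquad X_{dd}X_{bb}=|X_{db}|^2,\qquad X_{dd}+X_{ss}+X_{bb}=\frac1\Lambda\,.\label{rank}
\ee

We draw two consequences. On the second branch $\sin\theta\ge\cos\theta_0$, and
\be
\big||n_s|^2-|n_d|^2\big|\ge(|n_s|-|n_d|)^2\ge\cos^2\theta_0-2|n_dn_s|\,.
\ee
The sum of the first two terms in (\ref{rule}) has modulus at most $|X_{ds}|$. On this branch, therefore,
\be
|X_{uc}|\ge\frac{s_Cc_C\cos^2\theta_0}{\Lambda}-(1+2s_Cc_C)|X_{ds}|-\tau\,.\label{second}
\ee
This is a quantitative form of the argument that the antitriplet must be mostly the third generation \cite{Liu}.

The other consequence holds for all allowed $n$. The imaginary part of (\ref{rule}) gives
\be
|\im X_{uc}-\im X_{ds}|\le\tau\,.\label{imrule}
\ee
Now $\re z_D\le k_D(\im X_{uc})^2$, while $k_K(\im X_{ds})^2=(|z_K|-\re z_K)/2$. Let $\delta_K=\max(0,-\re z_K)$ be the fractional decrease of $\Delta M_K$. Using $|z_K|\le|\re z_K|+|\im z_K|$ we obtain
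\be
\boxed{\;\re z_D\le\left[\sqrt{\frac{k_D}{k_K}\Big(\delta_K+\tfrac12|\im z_K|\Big)}+\sqrt{k_D}\,\tau\right]^2\;}\label{signed}
\ee
It is known that an imaginary $sdZ'$ coupling lowers $\Delta M_K$ \cite{Buras16}. Equation (\ref{signed}) shows that such a coupling is unavoidable if the $Z'$ is to give a sizable contribution to $x_D$ with the observed sign.

\subsection{$D^0\to\mu^+\mu^-$ and $\Delta A_{CP}$}

By (\ref{H1}) and (\ref{axial}), the operator $(\bar u_L\gamma_\mu c_L)(\bar\mu\gamma^\mu\gamma_5\mu)$ has the coefficient $-X_{uc}\sin^2\bar\beta/2\Lambda$. The branching ratio due to this amplitude alone is
\be
{\cal B}^{331}=k_\mu\sin^4\bar\beta\,\frac{|X_{uc}|^2}{\Lambda^2}\,,\qquad
k_\mu=\frac{m_DF_D^2m_\mu^2}{32\pi\Gamma_D}\sqrt{1-\frac{4m_\mu^2}{m_D^2}}\,.\label{BR}
\ee
It is proportional to $|z_D|/\MZp^2$, as for any left-handed $Z'$ \cite{GHPP}.

For $f=K^+K^-,\pi^+\pi^-$, write the SM tree Hamiltonian as $\pm2\sqrt2G_Fs_Cc_C\,O_{\rm tree}$ and the hadronic part of (\ref{H1}) as $(X_{uc}/\Lambda)\,O_{331}$. Define
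\be
P_f=\frac{\langle f|O_{331}|D^0\rangle}{\langle f|O_{\rm tree}|D^0\rangle}\,,
\ee
with the QCD evolution included in the operators. To first order, a small amplitude contributes to a direct CP asymmetry at most twice its ratio to the dominant one. For any strong phases, then,
\be
|\Delta A_{CP}^{331}|\le\frac{|X_{uc}|}{\Lambda}\,\frac{|P_{KK}|+|P_{\pi\pi}|}{\sqrt2\,G_F\,s_Cc_C}\,.\label{ACP}
\ee

\section{Numerical results in 331}\label{numerics}

All numbers in this Section follow by substituting the inputs of Table \ref{inputs} in the formulae above. To ease the comparison we use the CKM and hadronic central values of \cite{BCDL}. The factor $\eta$ varies from $0.95$ at 1 TeV to $0.81$ at $10^3$ TeV. We set $\eta=0.90$, which for mixing observables amounts to rescaling $\Lambda$ by about $5\%$ at most. We find
\be
k_D=9.4\times10^3\tev^2,\quad k_K=4.6\times10^5\tev^2,\quad k_\mu=5.76\times10^{-6}\tev^4,
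\ee
so that $k_K/k_D=49$. Parametric errors, of order $10\%$ on the mixing amplitudes, are not propagated.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$G_F=1.16637\times10^{-5}$ GeV$^{-2}$ & $s_C=0.2252$ & $m_D=1864.83$ MeV\\
$M_W=80.385$ GeV & $V_c=0.0410$ & $F_D=212.0$ MeV\\
$s_W^2=0.23121$, $S_0(x_t)=2.30$ & $V_u=3.72\times10^{-3}$ & $1/\Gamma_D=0.4101$ ps\\
$m_K=497.61$ MeV, $F_K=156.1$ MeV & $\gamma=68^\circ$ & $B_1\eta_D=0.60$\\
$\hat B_K=0.7625$, $\eta_K=0.58$ & $|V_{td}V_{tb}|=8.56\times10^{-3}$ & $m_\mu=105.66$ MeV\\
$\Delta M_K=5.293\times10^{-3}$ ps$^{-1}$ & $|V_{ts}V_{tb}|=4.02\times10^{-2}$ & $\kappa_\varepsilon=0.94$\\
\hline
\end{tabular}
\caption{\small Input parameters. The product $B_1\eta_D$ corresponds to $B_1=0.82$ and the leading-order factor $\eta_D=0.73$.}\label{inputs}
\end{table}

We consider two versions of the $B$ constraints:
\be
\begin{array}{l|ccccc}
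 & h_d & h_s & L\ [{\rm TeV}^{-1}] & \psi & \chi\\ \hline
{\rm wide} & 0.26 & 0.12 & 4.93\times10^{-3} & 17.4^\circ & 30.4^\circ\\
{\rm narrow} & 0.10 & 0.10 & 4.39\times10^{-3} & 12.0^\circ & 25.0^\circ
\end{array}
\ee
The wide set has the $95\%$ CL values of \cite{Charles} and is used for exclusions. The narrow set is used to show that an effect can occur. By an allowed point we mean one that satisfies (\ref{Bcon}) and (\ref{Kcon}). Further information, such as the phase dependence of a global fit or rare $B$ and $K$ decays, leaves our upper bounds valid but may remove some of the points that approach them.

We also assume $|z_D|\le10^{-2}$, more than twice the measured amplitude. This is needed only to discard the second branch and to extend the decay bounds above $\Lambda=70$ TeV.

\subsection{$\DD$ mixing}

Let $\Lambda\le70$ TeV. For the wide set $\cos^2\theta_0\ge0.86$ and
\be
\tau=1.21\times10^{-4}\tev^{-1}+\frac{1.53\times10^{-4}}{\Lambda}\,,\label{taunum}
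\ee
while (\ref{Kcon}) gives $|X_{ds}|\le7.4\times10^{-4}\tev^{-1}$. On the second branch, (\ref{second}) then implies $|X_{uc}|\ge1.5\times10^{-3}\tev^{-1}$, that is $|z_D|>2\times10^{-2}$. This branch is excluded, and (\ref{U}) holds for every allowed $V_L$.

In the same range the points (\ref{fam1}) have $0\le z_K\le0.15$ and are allowed. The right-hand side of (\ref{sharp}) exceeds $0.90$. For both sets we conclude that
\be
0.90\,U(\Lambda)\le\max|X_{uc}|\le U(\Lambda)\,,\qquad\Lambda\le70\tev.\label{main}
\ee

\begin{table}[t]
\centering\small
\begin{tabular}{|cc|ccc|cc|cc|}
\hline
 & & \multicolumn{3}{c|}{wide, upper bound} & \multicolumn{2}{c|}{narrow, bound} & \multicolumn{2}{c|}{narrow, attained}\\
$\Lambda$ & $\MZp$ & $s_0$ & $|z_D|$ & ${\cal B}^{331}$ & $s_0$ & $|z_D|$ & $|z_D|$ & ${\cal B}^{331}$\\
\hline
2.5 & 1.0--1.2 & 0.0123 & 4.0 & 39 & 0.0110 & 2.7 & 1.9 & 18\\
5 & 2.0--2.4 & 0.0246 & 3.8 & 9.4 & 0.0219 & 2.4 & 1.8 & 4.3\\
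10 & 4.0--4.9 & 0.0493 & 5.4 & 3.3 & 0.0439 & 3.1 & 2.5 & 1.5\\
20 & 7.9--9.7 & 0.0990 & 11 & 1.7 & 0.0881 & 5.8 & 5.2 & 0.79\\
40 & 16--19 & 0.201 & 30 & 1.2 & 0.178 & 15 & 14 & 0.54\\
70 & 28--34 & 0.371 & 92 & 1.2 & 0.325 & 43 & 41 & 0.51\\
\hline
\end{tabular}
\caption{\small Upper bounds from (\ref{U}), and values attained at the point (\ref{fam1}) with $\alpha=0$. Scales are in TeV, $|z_D|$ is in units of $10^{-4}$, and ${\cal B}^{331}(D^0\to\mu^+\mu^-)$ is in units of $10^{-15}\sin^4\bar\beta$. In these units the measured $x_{12}$ is 42.}\label{results}
\end{table}

The results are in Table \ref{results}. At $\MZp\simeq1$ TeV the largest $|z_D|$ for the narrow set lies between $1.9\times10^{-4}$ and $2.7\times10^{-4}$. This agrees with the value $2.5\times10^{-4}$ found in \cite{BCDL} with similar, though not identical, constraints. By (\ref{Lmin}), the bound is smallest at $\Lambda\simeq4$ TeV, so that scan was performed close to the least favourable mass.

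For $2.5\tev\le\Lambda\le48\tev$ even the wide bound stays below $4.2\times10^{-3}$. At $\Lambda=70$ TeV the narrow set already reaches this size, and it can do so without violating the limit on $\phi_2^M$. According to (\ref{fam1up}), $X_{uc}$ is real when
\be
V_us_0\cos\chi\,\sin(\alpha-\gamma)=V_cs_0\sin\chi\,\sin\alpha+V_uV_c\cos\theta_0\sin\gamma\,.
\ee
The solution $\alpha\simeq-12^\circ$ gives $z_D=-4.0\times10^{-3}$ and $z_K=0.04$, with no shift in $\varepsilon_K$. This amplitude is sixteen times the largest one in \cite{BCDL}. Its sign is opposite to that of the data, so it must be accompanied by a larger SM term.

\subsection{CP violation in mixing}

Neglecting the small SM phase, the $2\sigma$ range in (\ref{data}) implies $|\im z_D|\le1.1\times10^{-4}$. For the narrow set $\zeta=0.122$, and the two squared brackets in (\ref{floor}) equal $0.0173$ and $0.0220$. Hence
\be
{\cal F}=1.2\times10^{-4}.
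\ee
The two values in (\ref{ends}) are $1.5\times10^{-4}\tev^2/\Lambda^2$ and $7.7\times10^2\tev^2/\Lambda^2$.

Take any $\Lambda$ between 2 and 2000 TeV. The path (\ref{fam2}) starts with $|\im z_D|<4\times10^{-5}$. If $2\Lambda L<1$, it reaches at least ${\cal F}$ at $\theta_0$. Otherwise it reaches at least $1.9\times10^{-4}$ at $\pi/2$. By continuity, there is a point satisfying (\ref{Bcon}) at which $|\im z_D|=1.1\times10^{-4}$.

It remains to check $\Delta M_K$ at this point. From (\ref{ratios}), $-\arg X_{uc}$ lies between $42^\circ$ and $71^\circ$, so $|z_D|\le|\im z_D|/\sin142^\circ\le1.8\times10^{-4}$. Equation (\ref{Kpath}) then shows that $\Delta M_K$ changes by less than $1\%$, and the point is allowed.

The present limit on $\phi_2^M$ can therefore be reached at every mass from 1 to about 800 TeV. For $h_d=h_s=h$ the result scales as ${\cal F}=1.2\times10^{-3}\,h$. Even for $h=0.05$ it exceeds the present $1\sigma$ error on $x_{12}\sin\phi_2^M$.

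\subsection{The sign of $x_D$ and $\Delta M_K$}

From now on we use the wide set and take $\Lambda\ge10$ TeV, which covers $\MZp\ge5$ TeV in all four variants. Then $\tau\le1.36\times10^{-4}\tev^{-1}$, and (\ref{signed}) becomes
\be
x_D-x_D^{\rm SM}\le\left[\frac{\sqrt{\delta_K+0.0009}}{7}+0.0132\right]^2.\label{signednum}
\ee
If the $Z'$ does not lower $\Delta M_K$, its contribution to $x_D$ is at most $3.1\times10^{-4}$, however heavy it is.

Suppose instead that the $Z'$ provides the whole amplitude, so that $|z_D|=4.2\times10^{-3}$ and $|\arg z_D|\le0.03$. In this paragraph the $X_{ij}$ and $1/\Lambda$ are given in units of $10^{-4}\tev^{-1}$. We have $|\im X_{uc}|=6.68$ and $|\re X_{uc}|\le0.10$. Equations (\ref{imrule}) and (\ref{Kcon}) give in turn
\be
5.32\le|\im X_{ds}|\le8.05\,,\qquad|\re X_{ds}|\le0.04\,,
\ee
and hence $\delta_K\ge0.13$. The real part of (\ref{rule}) gives
\be
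|X_{ss}-X_{dd}|\le\frac{1.36+0.10+0.04}{s_Cc_C}<6.9\,.
\ee
The first relation in (\ref{rank}) now implies $X_{dd}>2.8$ and $X_{dd}+X_{ss}<18$. The second implies $X_{bb}\le L_d^2/X_{dd}<78$, since $L_d=14.7$. The third then gives $1/\Lambda<96$. In the other direction, $|n_un_c|\le1/2$ requires $1/\Lambda\ge2|X_{uc}|$. The necessary conditions are thus
\be
100\tev<\Lambda<750\tev\,,\qquad\frac{\delta(\Delta M_K)}{\Delta M_K}\le-0.13\,.\label{window}
\ee
They place $\MZp$ between about 40 and 370 TeV.

The upper end of this window is realized. For $n=(i,1,0)/\sqrt2$, Eq.~(\ref{rule}) gives $X_{uc}=X_{ds}=-i/2\Lambda$. This is the direction in which the CP-violating bounds of \cite{Blum} disappear. With $\Lambda=748$ TeV we obtain
\be
z_D=+4.2\times10^{-3},\qquad z_K=-0.21\,,\qquad X_{db}=X_{sb}=0\,.
\ee
The size and the sign of $x_D$ are reproduced, with no contribution to $\phi_2^M$, $\varepsilon_K$ or $B_{d,s}$ mixing. The solution is tuned: $\varepsilon_K$ requires the relative phase of $n_d$ and $n_s$ to be within about 4 mrad of $\pm\pi/2$. A SM calculation of $\Delta M_K$ with an accuracy of a few per cent would test the entire window (\ref{window}).

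\subsection{$D^0\to\mu^+\mu^-$ and $\Delta A_{CP}$}

Both observables are governed by $|X_{uc}|/\Lambda$. The function $U/\Lambda$ equals $2.4\times10^{-5}\tev^{-2}$ at $\Lambda=10$ TeV and $1.4\times10^{-5}\tev^{-2}$ at 70 TeV. By Section \ref{size}, it does not exceed the first value in between. Above 70 TeV, $|z_D|\le10^{-2}$ gives $|X_{uc}|/\Lambda<1.5\times10^{-5}\tev^{-2}$. For all $\Lambda\ge10$ TeV, Eqs.~(\ref{BR}) and (\ref{ACP}) therefore give
\begin{align}
{\cal B}^{331}(D^0\to\mu^+\mu^-)&\le3.3\times10^{-15}\sin^4\bar\beta\,,\label{BRnum}\\
|\Delta A_{CP}^{331}|&\le6.7\times10^{-6}\,\big(|P_{KK}|+|P_{\pi\pi}|\big).\label{ACPnum}
\end{align}

By (\ref{main}), the first bound is attained within $20\%$. The branching ratio falls far more slowly than $1/\MZp^4$: Table \ref{results} shows that $5\times10^{-16}\sin^4\bar\beta$ is still possible at 30 TeV. These values are well above the short-distance SM term, quoted as $7.6\times10^{-21}$ in \cite{BCDL}. They are nevertheless below the two-photon contribution, estimated at $10^{-13}$ or more \cite{Burdman}. A rate observed well above that contribution could not be attributed to the 331 gauge bosons.

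To reproduce the central value of $\Delta A_{CP}=(-15.4\pm2.9)\times10^{-4}$ \cite{LHCb19} with the 331 amplitude alone, (\ref{ACPnum}) requires $|P_{KK}|+|P_{\pi\pi}|\gtrsim230$. At least one of the two matrix elements must exceed the tree one by two orders of magnitude. We do not calculate the $P_f$, so this is a necessary condition and not an exclusion.

\section{Conclusions}

We have derived analytic bounds on charm transitions in 331 models, for arbitrary quark rotation matrices and as functions of the $Z'$ mass. They agree with the scan of \cite{BCDL} at 1 TeV and lead to a different picture at higher masses. Within the tree-level gauge-exchange approximation and the constraints (\ref{Bcon}) and (\ref{Kcon}), our findings are the following.
\begin{itemize}
\item The largest $ucZ'$ coupling is given by (\ref{U}) to within $10\%$, for masses up to about 30 TeV. The allowed $\DD$ mixing amplitude grows with the mass above about 2 TeV. With $10\%$ effects in $B_{d,s}$ mixing it reaches the measured size near 30 TeV.
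\item With the same $10\%$ allowance, CP violation in mixing can reach the present limit at every mass from 1 to about 800 TeV, with no change in $\varepsilon_K$.
\item A positive contribution to $x_D$ is limited by the decrease of $\Delta M_K$, as in (\ref{signednum}). Above 5 TeV, the $Z'$ can account for all of $x_D$ only if $\MZp$ is between about 40 and 370 TeV and $\Delta M_K$ is lowered by at least $13\%$. Such a solution exists.
\item For $\MZp\ge5$ TeV, the 331 contributions to $D^0\to\mu^+\mu^-$ and $\Delta A_{CP}$ obey (\ref{BRnum}) and (\ref{ACPnum}).
\end{itemize}
Improved measurements of $\phi_2^M$ and a precise lattice determination of $\Delta M_K$ would thus probe these models at masses far beyond the reach of direct searches.

\appendix
\section{$\Delta F=1$ charges including $Z-Z'$ mixing}\label{app}

The generation-independent part of the $Z'$ couplings of \cite{BDGC,BCDL} can be written as
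\be
\Delta^f(Z')=\kappa\left[\frac{\sigma_f}2+\sqrt3\beta\,\frac{s_W^2}{c_W^2}\,(Q-T_3)\right].
\ee
Here $\sigma_f=+1$ for left-handed leptons, $-1$ for left-handed quarks and $0$ for right-handed fermions. The $Z$ has diagonal couplings $(g/c_W)(T_3-s_W^2Q)$ and flavour changing couplings $\sin\xi\,\Delta_L^{ij}$, where \cite{BDG14}
\be
\sin\xi=\frac{\sqrt3\beta s_W^2+a\,c_W^2}{\sqrt3\sqrt{1-(1+\beta^2)s_W^2}}\,\frac{M_Z^2}{\MZp^2}\,,\qquad a=\cos2\bar\beta\,.
\ee
As in \cite{BCDL}, we use common values of $g$ and $s_W$ in all couplings. Adding the $Z'$ and $Z$ exchanges gives (\ref{H1}) with
\begin{align}
w_f&=\frac{\sigma_f}2+\sqrt3\beta\,\frac{s_W^2}{c_W^2}(Q-T_3)+\Big(\sqrt3\beta\,\frac{s_W^2}{c_W^2}+a\Big)(T_3-s_W^2Q)\nonumber\\
&=\frac{\sigma_f}2+a\,T_3+s_W^2(\sqrt3\beta-a)\,Q\,.
\end{align}
For a left-handed quark $q$ one adds $|n_q|^2$. The parameter $\beta$ multiplies only the electromagnetic current, which is vectorial. For a charged lepton $w_{\ell_R}-w_{\ell_L}=-(1-a)/2=-\sin^2\bar\beta$, which is (\ref{axial}). This is the analytic form of the cancellation between $Z$ and $Z'$ exchange at small $\tan\bar\beta$ observed in \cite{BDG14}.

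\end{document}
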